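# Sharp uniform-in-time propagation of chaos for interacting particle systems and McKean–Vlasov SDEs with super-linear, degenerately convex interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ diffusing particles that interact through an odd monotone kernel of polynomial growth. We prove that the law of $k$ particles is within $O(k^2/N^2)$ of the $k$-fold product of the McKean–Vlasov law, in relative entropy and in squared Wasserstein distance, uniformly in time. This order is optimal.

The result covers the granular media potential $|x|^3$, a case left open by Lacker and Le Flem, in every dimension and at every temperature. Convexity may degenerate on a bounded set, and the initial law only needs finite moments. The confinement may be absent, in which case the particles are observed in a frame that follows their centre of mass.

For the potentials $|x|^p$, $p>2$, we also improve the time-uniform mean-square rate $N^{-1/(p-1)}$ of Cattiaux, Guillin and Malrieu to the optimal $N^{-1}$, and we prove a logarithmic Sobolev inequality that is uniform in $N$.

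## 1 Introduction

Large populations in which each member responds to the average of the others appear in kinetic theory, in models of collective motion and in sampling algorithms. One often replaces such a population by its mean-field limit, or the limit by a population, and needs to control the error over long times. We determine this error for a class of interactions that contains the standard model of granular media.

Let $X^1_0,\dots,X^N_0$ be independent with law $\mu_0$ on $\mathbb R^d$, and let $B^1,\dots,B^N$ be independent Brownian motions, independent of the initial data. The interacting particle system is

$$
dX^i_t=v(X^i_t,\mu^N_t)\,dt+\sigma\,dB^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\tag{1.1}
$$

$$
v(x,\nu)=u(x)+\int f(x-y)\,\nu(dy)-\gamma\int y\,\nu(dy).\tag{1.2}
$$

Here $\sigma>0$, $u$ is a confining force and $f$ is an odd kernel. The main examples are $u=-\nabla U$ and $f=-\nabla W$. The constant $\gamma$ is zero for confined systems. For unconfined systems it only encodes a change of frame (Remark 2.3). The associated McKean–Vlasov SDE (MV-SDE) is

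$$
d\bar X^i_t=v(\bar X^i_t,\mu_t)\,dt+\sigma\,dB^i_t,\qquad \bar X^i_0=X^i_0,\qquad \mu_t=\mathrm{Law}(\bar X^i_t).\tag{1.3}
$$

Write $\rho^k_t=\mathrm{Law}(X^1_t,\dots,X^k_t)$. Propagation of chaos is the statement that $\rho^k_t$ approaches $\mu_t^{\otimes k}$ as $N\to\infty$.

The classical coupling argument [23] bounds the squared Wasserstein distance between these laws by $Ck/N$. Malrieu [17, 18] made this uniform in time for uniformly convex potentials. Lacker [14] discovered that the true order is smaller. The time-uniform form of his estimate is

$$
\sup_{t\ge0}\Big(\mathcal W_2^2(\rho^k_t,\mu_t^{\otimes k})+H(\rho^k_t\,|\,\mu_t^{\otimes k})\Big)\le C\,\frac{k^2}{N^2},\qquad 1\le k\le N.\tag{1.4}
$$

Lacker and Le Flem [15] proved (1.4) under a smallness condition on the interaction and a logarithmic Sobolev inequality for $\mu_t$; see also [21]. Arnese and Lacker [3] extended the sharp rate to smooth non-pairwise interactions, uniformly in time in the strongly displacement convex regime.

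*Super-linear forces and degenerate convexity.* The granular media model of [4] has $W(x)=|x|^3/3$, and its most delicate version has $U=0$. It presents two obstacles.

First, $f$ is not Lipschitz. The entropy hierarchy of [14, 15] is closed by the inequality $|f*(\nu-\mu_t)(x)|^2\le C\,H(\nu|\mu_t)$, with $C$ independent of $x$. For the cubic potential this is false, because the variance of $f(x-\cdot)$ under $\mu_t$ is unbounded in $x$. The result of [15, Section 2.3] for convex potentials requires $\nabla W$ to be bounded or Lipschitz, and its authors name the exclusion of $|x|^3$ as one of its two main limitations.

Second, the convexity of $W$ vanishes at the origin. The limit equation still converges exponentially fast to equilibrium [5, 7]. For the particles, however, the time-uniform mean-square bound of Cattiaux, Guillin and Malrieu [8] for $W=|x|^p$ is only $CN^{-1/(p-1)}$. For $p=3$ this gives $\mathcal W_2^2\le CkN^{-1/2}$. The same paper points out the difficulty of bounding the logarithmic Sobolev constant independently of $N$. General criteria such as [13, 24] require bounded second derivatives of the interaction.

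For super-linear kernels, the strong rate $N^{-1/2}$ on bounded time intervals is known [22]. Miannay [19] obtains time-uniform entropy bounds for confined systems with polynomially growing potentials, by entropy dissipation. To our knowledge, (1.4) has not been established for $W=|x|^3$, with or without confinement.

**Our contribution.** *We prove (1.4) for monotone kernels of polynomial growth, including the granular media kernel with or without confinement* (Theorem 2.7). The kernel need not be a gradient or differentiable, and $\mu_0$ may be atomic. We also prove the optimal strong rate (Theorem 2.6), a matching lower bound (Proposition 2.8) and a uniform logarithmic Sobolev inequality (Theorem 2.9).

Our starting point is the device by which Chen and dos Reis [9] bound the moments of a split-step scheme independently of $N$. They pair two inequalities. Two points that feel the *same* measure can be compared pointwise, by the one-sided Lipschitz condition. A quadratic sum over *all* particles can be symmetrised, because $f$ is odd. The second inequality controls the measure, and the first then controls single particles in every $L^r$. (Moments of pairwise differences are also estimated in [8].)

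We show that the noise makes both inequalities strict, and we apply them to errors instead of positions. This yields two time-uniform facts: each particle is within $N^{-1/2}$ of its limit, and resampling one particle moves the mean field by $N^{-1}$. A change of measure converts these facts into a sharp bound on the drift of $k$ particles conditionally on their positions. Then (1.4) follows by coupling, with no iteration over $k$.

Several classical tools enter. They are the projection bound for symmetric statistics (see [11]), coupling by change of measure [2], and the mimicking theorem [6, 12].

**Organisation of the paper.** Section 2 gives the framework and the main results. Section 3 contains examples and the questions that remain. The proofs are in Section 4, except for the moment bounds, which are in Appendix A.

## 2 Sharp propagation of chaos for MV-SDEs and interacting particle systems

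### 2.1 Notation and spaces

We write $|\cdot|$ for the Euclidean norm, including on $(\mathbb R^d)^N$, and for the Frobenius norm of a matrix. The closed ball of centre $x$ and radius $a$ is $\mathbb B(x,a)$. The quadratic Wasserstein distance is $\mathcal W_2$, relative entropy is $H(\cdot|\cdot)$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$.

For $x\in(\mathbb R^d)^N$ put $\mu^x=\frac1N\sum_j\delta_{x_j}$ and $V_i(x)=v(x_i,\mu^x)$. Then (1.1) reads $dX=V(X)\,dt+\sigma\,dB$. We write $x^{[k]}=(x_1,\dots,x_k)$ and $\rho_t=\rho^1_t$. The *input* of particle $i$ is $\omega_i=(X^i_0,B^i)$. Throughout, $N\ge2$.

Constants $c,C$ may depend on $d,\sigma,\gamma,u,f,\mu_0$. They do not depend on $N$, $k$, time or particle indices, unless a time has been fixed in the statement.

For random variables, $Z=\mathcal O(a)$ means that $\|Z\|_r\le C_r\,a$ for *every* $r<\infty$. By Hölder's inequality, $\mathcal O(a)\mathcal O(b)=\mathcal O(ab)$. By Minkowski's inequality, a vector with components $\mathcal O(a_i)$ has norm $\mathcal O\big((\sum_i a_i^2)^{1/2}\big)$.

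### 2.2 Framework

For $\kappa,R>0$, call $g:\mathbb R^d\to\mathbb R^d$ *$(\kappa,R)$-dissipative* if

$$
\langle x-y,g(x)-g(y)\rangle\le-\kappa\,\mathbf 1_{\{|y|\ge R\}}\,|x-y|^2\qquad\text{for all }x,y.\tag{2.1}
$$

**Assumption 2.1.** The law $\mu_0$ has finite moments of all orders, $f$ is odd, and for some $L,q>0$,

$$
|f(x)-f(y)|+|u(x)-u(y)|\le L(1+|x|+|y|)^q|x-y|.
$$

In addition, one of the following holds.

- **(A1)** *Strong confinement.* We have $\gamma=0$, $\langle x-y,u(x)-u(y)\rangle\le L_u|x-y|^2$ and $\langle x-y,f(x)-f(y)\rangle\le L_f|x-y|^2$, where $L_f\ge0$ and $L_u+L_f<0$.
- **(A2)** *Degenerate confinement.* We have $\gamma=0$, and $u$ and $f$ are $(\kappa,R)$-dissipative.
- **(A3)** *No confinement.* We have $u=0$ and $\gamma>0$, the law $\mu_0$ is centred, and $f$ is $(\kappa,R)$-dissipative.

**Remark 2.2 (Consequences of the assumption).** Let $W$ be convex and $C^2$, with $\nabla^2W\ge K>0$ outside $\mathbb B(0,R_0)$. Then $-\nabla W$ is $(K/3,2R_0)$-dissipative, as used in [5]. Indeed, at least a third of any segment starting from a point with $|y|\ge2R_0$ lies outside that ball.

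The local Lipschitz bound and the Cauchy–Schwarz inequality give

$$
|v(x,\nu)-v(x',\nu')|\le C\Lambda\,\big(|x-x'|+\mathcal W_2(\nu,\nu')\big),\qquad \mathcal W_2(\mu^y,\mu^{y'})\le N^{-1/2}|y-y'|,\tag{2.2}
$$

where $\Lambda=1+|x|^q+|x'|^q+\big(\int|y|^{2q}\,d(\nu+\nu')\big)^{1/2}$.

**Remark 2.3 (The moving frame).** The unconfined particle system is

$$
d\hat X^i_t=\frac1N\sum_{j}f(\hat X^i_t-\hat X^j_t)\,dt+\sigma\,dB^i_t,\qquad \hat X^i_0=X^i_0.\tag{2.3}
$$

Its centre of mass $M_t$ is a Brownian motion, so no time-uniform estimate can hold without recentring. Let $\dot\Xi_t=\gamma(M_t-\Xi_t)$ with $\Xi_0=0$. Then $X^i=\hat X^i-\Xi$ solves (1.1) in case (A3), and $X^i-X^j=\hat X^i-\hat X^j$.

Since $f$ is odd, $\mu_t$ stays centred. The $\gamma$-term therefore vanishes in (1.3), which is the usual unconfined MV-SDE. We subtract $\Xi_t$ because subtracting $M_t$, as in [8, 18], makes the $N$-particle law singular.

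Well-posedness is known.

**Theorem 2.4 ([1, Theorem 3.5]; [9, Theorem 2.3 and Proposition 2.5]).** *Under Assumption 2.1, equations (1.1) and (1.3) have unique strong solutions. Their suprema over bounded time intervals have moments of all orders.*

We need moment bounds that are also uniform in time.

**Proposition 2.5 (Moment bounds).** *Under Assumption 2.1, $X^i_t=\mathcal O(1)$ and $\bar X^i_t=\mathcal O(1)$.*

The proof is in Appendix A. As a consequence, $\Lambda=\mathcal O(1)$ in every use of (2.2) below.

### 2.3 Main results

The first result concerns trajectories.

**Theorem 2.6 (Strong rate, uniformly in time).** *Let Assumption 2.1 hold. For every $r<\infty$ there is $C_r$ such that, for all $N$ and $i$,*

$$
\sup_{t\ge0}\|X^i_t-\bar X^i_t\|_r\le C_r\,N^{-1/2}.
$$

The proof is in Section 4.2. This theorem alone gives $\mathcal W_2^2\le Ck/N$. Our main result gains a further factor $k/N$.

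**Theorem 2.7 (Sharp propagation of chaos, uniformly in time).** *Let Assumption 2.1 hold. There is $C$ such that, for all $1\le k\le N$ and all $t\ge0$,*

$$
\mathcal W_2^2(\rho^k_t,\mu_t^{\otimes k})+H(\rho^k_t\,|\,\mu_t^{\otimes k})\le C\,\frac{k^2}{N^2}.
$$

The proof occupies Sections 4.3 and 4.4. By Pinsker's inequality, the total variation distance is at most $Ck/N$.

The order is attained for linear forces [14]. It is in fact attained for every kernel in case (A3).

**Proposition 2.8 (Optimality).** *Let Assumption 2.1 hold in case (A3), and fix $t>0$. For all $\gamma>0$ with at most one exception, there are $c>0$ and $N_0$ such that*

$$
\min\big\{\mathcal W_2^2(\rho^k_t,\mu_t^{\otimes k}),\,H(\rho^k_t|\mu_t^{\otimes k})\big\}\ge c\,\frac{k^2}{N^2}\qquad\text{for }N\ge N_0,\ 2\le k\le N.
$$

The proof is in Section 4.5.

#### A particular result for gradient models

If $u=-\nabla U$ and $f=-\nabla W$, then $V=-\nabla\mathcal H$, where

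$$
\mathcal H(x)=\sum_iU(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j)+\frac{\gamma}{2N}\Big|\sum_ix_i\Big|^2 .
$$

The invariant law of (1.1) is $\pi^N\propto e^{-2\mathcal H/\sigma^2}$.

**Theorem 2.9 (Uniform logarithmic Sobolev inequality).** *Let Assumption 2.1 hold with gradient forces. There are $C$ and $N_0$ such that, for $N\ge N_0$ and smooth compactly supported $\varphi$,*

$$
\mathrm{Ent}_{\pi^N}(\varphi^2)\le C\int|\nabla\varphi|^2\,d\pi^N .
$$

In case (A3), the orthogonal projection of $\pi^N$ onto $\{\sum_i x_i=0\}$ is the invariant law of the projected system of [8]. It inherits the inequality with the same constant. The proof is in Section 4.6, and the other results do not depend on it.

## 3 Examples of interest

### 3.1 Example: the granular media equation

Take $U=0$ and $W(x)=|x|^p/p$ with $p\ge2$. The law $\mu_t$ solves

$$
\partial_t\mu=\tfrac{\sigma^2}{2}\Delta\mu+\nabla\cdot(\mu\,\nabla W*\mu).
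$$

Since $\nabla^2W(x)\ge|x|^{p-2}$, case (A3) applies for all $d$ and $\sigma$. There are two consequences for the original system (2.3) that do not involve the frame.

First, $\hat X^i_t-M_t=X^i_t-\frac1N\sum_jX^j_t$. The last average is $\mathcal O(N^{-1/2})$, by Theorem 2.6 and the independence of the centred variables $\bar X^j_t$. Hence

$$
\sup_{t\ge0}\mathbb E|\hat X^i_t-M_t-\bar X^i_t|^2\le C/N .
$$

This is the quantity bounded by $CN^{-1/(p-1)}$ in [8]. The new rate is optimal, because the average of these errors over $i$ is $-\frac1N\sum_j\bar X^j_t$.

Second, relative entropy decreases under measurable maps. Therefore

$$
\sup_{t\ge0}H\Big(\mathrm{Law}\big((\hat X^i_t-\hat X^1_t)_{i\le k}\big)\,\Big|\,\mathrm{Law}\big((\bar X^i_t-\bar X^1_t)_{i\le k}\big)\Big)\le C\,\frac{k^2}{N^2}.
$$

The same conclusions hold for $W(x)=(|x|-1)_+^3$. This potential is flat near the origin, so it violates the condition used in [8] for time-uniform chaos.

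### 3.2 Example: confined models

Let $\nabla^2U\ge\alpha>0$ and let $W$ be even and convex, both with Hessians of polynomial growth. Then (A1) holds however strong the interaction is. The choice $W=|x|^3$ is the case excluded in [15].

Case (A1) also contains the non-convex interaction $W=|x|^4/4-\beta|x|^2/2$ for $0\le\beta<\alpha$. The choice $U=W=|x|^4$ falls under (A2).

### 3.3 Discussion and open questions

Some condition like Assumption 2.1 is needed. A double-well confinement can produce several stationary laws, and time-uniform chaos can then fail.

Our proof does not cover sub-quadratic potentials without confinement, nor a degenerate confinement with a merely convex interaction. It uses the constant diffusion coefficient in both changes of measure. We have not tracked the dependence of the constants on $d$ and $\sigma$.

## 4 Proofs of the main results

Assumption 2.1 is in force throughout. In case (A1) we set $R=1$.

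### 4.1 Some properties of the dynamics

In Lemmas 4.1 and 4.4, the processes and their drifts are assumed to have moments of all orders, locally bounded in time. Theorem 2.4 ensures this in each application.

**Lemma 4.1.** *Let $dZ_t=\beta_t\,dt+\varsigma\,dB_t$ for $t\ge t_0$ in a Euclidean space, where $\varsigma$ is a constant matrix. Suppose that $\langle Z_t,\beta_t\rangle\le-c|Z_t|^2+\Theta_t^2$ with $c>0$. Then, for $r\ge2$,*

$$
\sup_{t\ge t_0}\|Z_t\|_r\le C(c,r)\Big(\|Z_{t_0}\|_r+|\varsigma|+\sup_{t\ge t_0}\|\Theta_t\|_r\Big).
$$

*Proof.* Itô's formula and Young's inequality give

$$
\frac{d}{dt}\mathbb E|Z_t|^r\le-\frac{rc}{2}\,\mathbb E|Z_t|^r+C(c,r)\big(\mathbb E|\Theta_t|^r+|\varsigma|^r\big).
$$

Grönwall's lemma concludes the proof. ∎

Fix $z\in\mathbb R^d$ with $|z|=2R+2$. The noise keeps some mass near both $z$ and $-z$.

**Lemma 4.2.** *There is $\theta>0$ such that $\mu_t(\mathbb B(z,1))\ge3\theta$ and $\mu_t(\mathbb B(-z,1))\ge3\theta$ for all $t\ge1$.*

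*Proof.* By Proposition 2.5, there is $a$ with $\mu_s(\mathbb B(0,a))\ge1/2$ for all $s$. Moreover, $v(\cdot,\mu_s)$ is bounded on $K=\{|x|<a+|z|+2\}$, uniformly in $s$.

Let $\Gamma$ be the set of paths on $[t-1,t]$ that stay in $K$ and end in $\mathbb B(z,1)$. Let $Q_x$ be the law of $\sigma$ times a Brownian motion, started at $x$ at time $t-1$. Then $Q_x(\Gamma)\ge c$ for $|x|\le a$.

Let $P_x$ be the law of the diffusion with drift $\mathbf 1_K\,v(\cdot,\mu_s)$ and the same starting point. The truncation does not change the probability of $\Gamma$. By Girsanov's theorem, $D=dP_x/dQ_x$ satisfies $\int D^{-1}dQ_x\le C$. The Cauchy–Schwarz inequality gives $c^2\le Q_x(\Gamma)^2\le CP_x(\Gamma)$.

Integrate over $x\in\mathbb B(0,a)$ against $\mu_{t-1}$. The argument for $-z$ is the same. ∎

Call a probability measure $\nu$ *spread* if $\nu(\mathbb B(z,2))\ge\theta$ and $\nu(\mathbb B(-z,2))\ge\theta$. Every point is at distance at least $2R$ from one of these balls. So a spread measure satisfies

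$$
\nu\big(\{y:|y-x|\ge2R\}\big)\ge\theta\qquad\text{for all }x.\tag{4.1}
$$

The next result is the strict form of the two inequalities used in [9].

**Proposition 4.3 (Pointwise and symmetrised inequalities).** *There is $\lambda>0$ with the following property. Let $\xi,\zeta$ be random variables with moments of all orders and laws $\tilde\nu,\nu$. Then, for $x,y\in\mathbb R^d$,*

$$
\langle x-y,v(x,\nu)-v(y,\nu)\rangle\le-\lambda\,\mathbf 1_{\{\nu\text{ spread}\}}|x-y|^2,\tag{4.2}
$$

$$
\mathbb E\langle\xi-\zeta,v(\xi,\tilde\nu)-v(\zeta,\nu)\rangle\le-\lambda\,\mathbf 1_{\{\nu\text{ spread}\}}\mathbb E|\xi-\zeta|^2.\tag{4.3}
$$

*In particular, for $x,y\in(\mathbb R^d)^N$,*

$$
\langle x-y,V(x)-V(y)\rangle\le-\lambda\,\mathbf 1_{\{\mu^y\text{ spread}\}}|x-y|^2.\tag{4.4}
$$

*Proof.* Put $\Delta=\xi-\zeta$ and $\mathrm{Var}\,\Delta=\mathbb E|\Delta-\mathbb E\Delta|^2$. Primes denote independent copies of $(\xi,\zeta)$. Since $f$ is odd, its contribution to the left side of (4.3) is

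$$
I_f=\tfrac12\,\mathbb E\langle\Delta-\Delta',f(\xi-\xi')-f(\zeta-\zeta')\rangle .
$$

In case (A1), $I_f\le L_f\mathrm{Var}\,\Delta$. Both inequalities then hold with $\lambda=-(L_u+L_f)$.

In cases (A2) and (A3), all contributions are non-positive, so we may assume that $\nu$ is spread. Integrating (2.1) and using (4.1) gives (4.2) with constant $\kappa\theta$. Also,

$$
I_f\le-\tfrac\kappa2\,\mathcal D,\qquad \mathcal D=\mathbb E\big[\mathbf 1_{\{|\zeta-\zeta'|\ge R\}}|\Delta-\Delta'|^2\big].
$$

We control close pairs through a third point. If $|\zeta-\zeta'|<R$ and $|\zeta''-\zeta|\ge2R$, then $\zeta''$ is at distance at least $R$ from both $\zeta$ and $\zeta'$. By (4.1) and $|\Delta-\Delta'|^2\le2|\Delta-\Delta''|^2+2|\Delta'-\Delta''|^2$,

$$
\theta\,\mathbb E\big[\mathbf 1_{\{|\zeta-\zeta'|<R\}}|\Delta-\Delta'|^2\big]\le4\mathcal D .
$$

Hence $2\,\mathrm{Var}\,\Delta\le5\mathcal D/\theta$, and $I_f\le-(\kappa\theta/5)\mathrm{Var}\,\Delta$.

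It remains to control $|\mathbb E\Delta|^2$. In case (A3), the $\gamma$-term contributes $-\gamma|\mathbb E\Delta|^2$. In case (A2), $u$ contributes at most $-\kappa\,\mathbb E[\mathbf 1_{\{|\zeta|\ge R\}}|\Delta|^2]$, and (4.1) gives

$$
\theta|\mathbb E\Delta|^2\le2\,\mathbb E\big[\mathbf 1_{\{|\zeta|\ge R\}}|\Delta|^2\big]+2\,\mathrm{Var}\,\Delta .
$$

This proves (4.3). For (4.4), take $(\xi,\zeta)=(x_J,y_J)$ with $J$ uniform on $\{1,\dots,N\}$. ∎

In particular, the drifts $b=V$ and $b=v(\cdot,\mu_s)$ are locally Lipschitz and monotone. For either of them, the equation $y_t=y_0+\int_0^tb(s,y_s)\,ds+\sigma w_t$ has a unique global solution for *every* continuous path $w$ with $w_0=0$. We call the measurable map $(y_0,w)\mapsto y$ the *solution map*.

Empirical measures are spread only with high probability. The next lemma shows that this suffices.

**Lemma 4.4.** *Let $Z$ be absolutely continuous, with $Z_0=0$ and $Z_t=\mathcal O(\sqrt N)$. Suppose that*

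$$
\langle Z_t,\dot Z_t\rangle\le-\lambda\mathbf 1_{S_t}|Z_t|^2+|Z_t|\,\Theta_t ,
$$

*where the events $S_t$ satisfy $\mathbf 1_{S_t^c}=\mathcal O(N^{-1})$ for $t\ge1$, and $0\le\Theta_t=\mathcal O(a)$ with $a\ge N^{-1/2}$. Then $Z_t=\mathcal O(a)$.*

*Proof.* For $t\le1$ we have $|Z_t|\le\int_0^1\Theta_s\,ds=\mathcal O(a)$. For $t\ge1$, the right side of the hypothesis is at most

$$
-\frac\lambda2|Z_t|^2+\lambda\mathbf 1_{S_t^c}|Z_t|^2+\frac{\Theta_t^2}{2\lambda}.
$$

Since $\mathbf 1_{S_t^c}|Z_t|=\mathcal O(N^{-1/2})$, Lemma 4.1 with $t_0=1$ and $\varsigma=0$ gives the claim. ∎

### 4.2 Proof of Theorem 2.6: the strong rate

Let $h=X-\bar X$, let $\bar\mu^N_t$ be the empirical measure of $\bar X_t$, and put

$$
e^i_t=v(\bar X^i_t,\bar\mu^N_t)-v(\bar X^i_t,\mu_t).
$$

This is an average of $N$ terms of size $\mathcal O(1)$. Given $\bar X^i_t$, the terms with $j\ne i$ are independent and centred. The Marcinkiewicz–Zygmund inequality gives $e^i_t=\mathcal O(N^{-1/2})$, and so $|e_t|=\mathcal O(1)$.

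Let $\bar S_t$ be the event that $\bar\mu^N_t$ gives mass at least $2\theta$ to each ball $\mathbb B(\pm z,1)$. On this event $\bar\mu^N_t$ is spread. By Lemma 4.2 and Hoeffding's inequality, $\mathbb P(\bar S_t^c)\le2e^{-2\theta^2N}$ for $t\ge1$.

*Step 1: all particles together.* We have $\dot h=V(X)-V(\bar X)+e$, and $h_t=\mathcal O(\sqrt N)$ by Proposition 2.5. Inequality (4.4) and Lemma 4.4 give $|h_t|=\mathcal O(1)$.

*Step 2: one particle.* Write

$$
\dot h^i=\big[v(X^i,\bar\mu^N)-v(\bar X^i,\bar\mu^N)\big]+\big[v(X^i,\mu^N)-v(X^i,\bar\mu^N)\big]+e^i .
$$

The first bracket involves a single measure, so (4.2) applies to it. The second is $\mathcal O(N^{-1/2})$ by (2.2) and Step 1. Lemma 4.4 gives $h^i_t=\mathcal O(N^{-1/2})$. ∎

We record two consequences. The last display, (2.2) and the theorem give

$$
\dot h^i_t=\mathcal O(N^{-1/2}),\qquad \mathcal W_2(\rho_t,\mu_t)\le CN^{-1/2}.\tag{4.5}
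$$

Next, at most $|h_t|^2$ indices satisfy $|h^i_t|>1$. So $\mu^N_t$ is spread on $\bar S_t\cap\{|h_t|^2\le\theta N\}$. Since $\mathbf 1_{\{|h_t|^2>\theta N\}}\le|h_t|^2/(\theta N)$,

$$
\mathbf 1_{\{\mu^N_t\text{ not spread}\}}=\mathcal O(N^{-1})\qquad\text{for }t\ge1.\tag{4.6}
$$

### 4.3 The conditional drift of $k$ particles

Fix $t>0$ and $k\le N$; the constants remain independent of both. For $x\in(\mathbb R^d)^N$ define

$$
F(x)=v(x_1,\mu^x)-v(x_1,\rho_t),\qquad\text{and set}\qquad \bar F=v(\bar X^1_t,\mu^N_t)-v(\bar X^1_t,\rho_t).
$$

We have $F(X_t)=\dot h^1_t+v(\bar X^1_t,\mu_t)-v(X^1_t,\rho_t)$. By (2.2), (4.5) and Theorem 2.6,

$$
F(X_t)=\mathcal O(N^{-1/2}),\qquad\bar F=\mathcal O(N^{-1/2}).\tag{4.7}
$$

We show that conditioning on $k$ particles gains a factor $\varepsilon=\sqrt{k/N}$. We first condition on their inputs, which are independent. Let $\mathcal G=\sigma(\omega_1,\dots,\omega_k)$.

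**Lemma 4.5 (Conditioning on the inputs).** *We have $\|\mathbb E[\bar F\,|\,\mathcal G]\|_2\le C\sqrt k/N$.*

*Proof. Step 1: the input of particle 1.* Let $X'$ solve (1.1) with $\omega_1$ replaced by an independent copy and the other inputs unchanged. Put

$$
X''=(X^1,X'^2,\dots,X'^N),\qquad w=X''-X .
$$

Then $w_0=0$ and $w^1\equiv0$. The configurations $X'$ and $X''$ differ in one particle only. So, for $j\ge2$,

$$
\dot w^j=V_j(X')-V_j(X)=V_j(X'')-V_j(X)+\mathcal O(N^{-1}).
$$

Because $w^1=0$, summing over $j\ge2$ gives

$$
\langle w,\dot w\rangle\le\langle X''-X,V(X'')-V(X)\rangle+|w|\,\mathcal O(N^{-1/2}).
$$

By (4.4), (4.6) and Lemma 4.4, $|w_t|=\mathcal O(N^{-1/2})$. Passing from $X$ to $X''$ by (2.2), and then changing one particle, we obtain

$$
v(\bar X^1_t,\mu^{X_t})-v(\bar X^1_t,\mu^{X'_t})=\mathcal O(N^{-1}).
$$

The variable $\bar X^1_t$ is a function of $\omega_1$, the process $X'$ is independent of $\omega_1$, and $v$ is affine in the measure. Therefore $\mathbb E[v(\bar X^1_t,\mu^{X'_t})\,|\,\omega_1]=v(\bar X^1_t,\rho_t)$, and

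$$
\|\mathbb E[\bar F\,|\,\omega_1]\|_2\le C/N .
$$

This settles $k=1$.

*Step 2: the other inputs.* For $I\subset\{2,\dots,N\}$, consider the orthogonal projection of $L^2$ given by

$$
P_I=\mathbb E[\,\cdot\,|\,\omega_1,(\omega_i)_{i\in I}]-\mathbb E[\,\cdot\,|\,\omega_1].
$$

By independence, $P_IP_J=0$ for disjoint $I$ and $J$. The variable $\bar F$ is a symmetric function of $\omega_2,\dots,\omega_N$, so $\|P_I\bar F\|_2$ depends only on the size of $I$.

For $k\ge2$ there are $\lfloor(N-1)/(k-1)\rfloor\ge N/(2k)$ disjoint sets of size $k-1$. Bessel's inequality and (4.7) give

$$
\|P_{\{2,\dots,k\}}\bar F\|_2^2\le\frac{2k}{N}\|\bar F\|_2^2\le\frac{Ck}{N^2}.
$$

Adding the bound of Step 1 completes the proof. ∎

The positions $X^{[k]}_t$ are not $\mathcal G$-measurable, but $\bar X^{[k]}_t$ is. We steer the former onto the latter by a small change of measure.

**Proposition 4.6 (Conditioning on the positions).** *For all $i\le k$,*

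$$
\Big\|\,\mathbb E\big[v(X^i_t,\mu^N_t)\,\big|\,X^{[k]}_t\big]-v(X^i_t,\rho_t)\Big\|_2\le C\,\frac{\sqrt k}{N}.
$$

*Proof.* By exchangeability we may take $i=1$. Fix a Borel function $g$ with $g(X^{[k]}_t)=\mathbb E[F(X_t)\,|\,X^{[k]}_t]$. We must bound $a=\|g(X^{[k]}_t)\|_2$, which is finite by (4.7).

*Step 1: steering.* For $s\in[0,t]$ let $\chi(s)=(1-t+s)_+$, and set

$$
Z^i_s=X^i_s-\mathbf 1_{\{i\le k\}}\chi(s)h^i_s .
$$

Then $Z_0=X_0$, $Z^{[k]}_t=\bar X^{[k]}_t$ and $|Z_s-X_s|=\mathcal O(\varepsilon)$. Moreover $dZ=V(Z)\,ds+\sigma(dB+\vartheta\,ds)$, where

$$
\sigma\vartheta^i=V_i(X)-V_i(Z)-\mathbf 1_{\{i\le k\}}\big(\dot\chi h^i+\chi\dot h^i\big).
$$

The process $\vartheta$ is adapted and vanishes for $s<t-1$. By (2.2) and (4.5), $\vartheta^i_s=\mathcal O(N^{-1/2})$ for $i\le k$, and $\vartheta^i_s=\mathcal O(\varepsilon N^{-1/2})$ for $i>k$. Hence $|\vartheta_s|=\mathcal O(\varepsilon)$. Since $Z^1_t=\bar X^1_t$, (2.2) also gives

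$$
F(Z_t)-\bar F=\mathcal O(\varepsilon N^{-1/2}).\tag{4.8}
$$

*Step 2: a bounded density.* We control only polynomial moments of $\vartheta$, so we stop the Girsanov density. Let

$$
\ell_s=-\int_0^s\langle\vartheta_{s'},dB_{s'}\rangle-\frac12\int_0^s|\vartheta_{s'}|^2\,ds',\qquad\tau=t\wedge\inf\{s:|\ell_s|\ge1\}.
$$

Put $D=e^{\ell_\tau}\in[e^{-1},e]$ and $\Gamma=\{\sup_{s\le t}|\ell_s|<1\}$. The Burkholder–Davis–Gundy inequality gives $\sup_{s\le t}|\ell_s|=\mathcal O(\varepsilon)$. Therefore

$$
\|D-1\|_4\le C\varepsilon,\qquad\mathbb P(\Gamma^c)\le C\varepsilon^4 .\tag{4.9}
$$

Under the probability $D\cdot\mathbb P$, the process $\tilde B=B+\int_0^{\cdot\wedge\tau}\vartheta\,ds$ is a Brownian motion independent of $X_0$, and the law of $X_0$ is unchanged. Let $\tilde Z$ be the image of $(X_0,\tilde B)$ under the solution map of $V$. Then $\tilde Z$ has the law of $X$ under $D\cdot\mathbb P$, and $\tilde Z_t=Z_t$ on $\Gamma$.

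Put $G=g(\tilde Z^{[k]}_t)$. With all norms and expectations taken under $\mathbb P$,

$$
a^2=\mathbb E\big[D\,\langle G,F(\tilde Z_t)\rangle\big],\qquad\|G\|_2\le\sqrt e\,a,\qquad\|F(\tilde Z_t)\|_4\le CN^{-1/2}.\tag{4.10}
$$

*Step 3: a $\mathcal G$-measurable substitute for $G$.* Let

$$
A=\{\mathbb P(\Gamma\,|\,\mathcal G)\ge1/2\},\qquad \bar G=\mathbf 1_A\,g(\bar X^{[k]}_t).
$$

Then $\bar G$ is $\mathcal G$-measurable and equals $G$ on $A\cap\Gamma$. Markov's inequality gives $\mathbb P(A^c)\le2\mathbb P(\Gamma^c)$. By the definition of $A$,

$$
\mathbb E|\bar G|^2\le2\,\mathbb E\big[\mathbf 1_\Gamma|\bar G|^2\big]\le2\,\mathbb E|G|^2\le2e\,a^2 .
$$

Now split the identity in (4.10):

$$
a^2=\mathbb E\big[(D-\mathbf 1_{A\cap\Gamma})\langle G,F(\tilde Z_t)\rangle\big]+\mathbb E\langle\bar G,\mathbf 1_\Gamma F(Z_t)-\bar F\rangle+\mathbb E\big\langle\bar G,\mathbb E[\bar F|\mathcal G]\big\rangle .
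$$

By (4.9), $\|D-\mathbf 1_{A\cap\Gamma}\|_4\le C\varepsilon$. So Hölder's inequality and (4.10) bound the first term by $Ca\varepsilon N^{-1/2}$. The second term obeys the same bound, because (4.7)–(4.9) give

$$
\|\mathbf 1_\Gamma F(Z_t)-\bar F\|_2\le\|F(Z_t)-\bar F\|_2+\mathbb P(\Gamma^c)^{1/4}\|\bar F\|_4\le C\varepsilon N^{-1/2}.
$$

The third term is at most $Ca\sqrt k/N$ by Lemma 4.5. Since $\varepsilon N^{-1/2}=\sqrt k/N$, we conclude that $a\le C\sqrt k/N$. ∎

### 4.4 Proof of Theorem 2.7: the sharp rate

We use two published results.

- *Mimicking* [6, Corollary 3.7]. Let $d\xi_t=\beta_t\,dt+\sigma\,dB_t$, with $\beta$ adapted and $\mathbb E\int_0^t|\beta_s|\,ds<\infty$ for all $t$. There is a measurable $\hat\beta$ with $\hat\beta(t,\xi_t)=\mathbb E[\beta_t|\xi_t]$ for almost every $t$. Moreover, $dY=\hat\beta(t,Y)\,dt+\sigma\,d\hat B$ has a weak solution with $\mathrm{Law}(Y_t)=\mathrm{Law}(\xi_t)$ for all $t$.
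- *Entropy of a shift* ([16, Proposition 1], applied conditionally on $Y_0$). Let $\hat B$ be a Brownian motion in some filtration, let $\vartheta$ be progressively measurable, and let $Y_0$ be measurable at time $0$. On $[0,t]$, the law of $(Y_0,\hat B+\int_0^\cdot\vartheta\,ds)$ has relative entropy at most $\frac12\mathbb E\int_0^t|\vartheta_s|^2ds$ with respect to the law of $(Y_0,\hat B)$.

*Step 1: a closed equation for $k$ particles.* Apply the mimicking theorem to $X^{[k]}$. We obtain $Y=(Y^1,\dots,Y^k)$ with $\mathrm{Law}(Y_t)=\rho^k_t$ and

$$
dY^i_t=\big(v(Y^i_t,\rho_t)+\mathcal R^i_t\big)\,dt+\sigma\,d\hat B^i_t ,
$$

where $\mathcal R_t$ is a measurable function of $(t,Y_t)$. Summing the squares in Proposition 4.6 over $i\le k$ gives

$$
\|\mathcal R_t\|_2\le Ck/N\qquad\text{for almost every }t.\tag{4.11}
$$

Let $b(t,y)=(v(y_i,\mu_t))_{i\le k}$, and let $\bar Y$ solve $d\bar Y=b(t,\bar Y)\,dt+\sigma\,d\hat B$ with $\bar Y_0=Y_0$. Since $Y_0$ has law $\mu_0^{\otimes k}$, the variable $\bar Y_t$ has law $\mu_t^{\otimes k}$.

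*Step 2: the Wasserstein distance.* Put $\delta=Y-\bar Y$. The variables $Y^i_t$ and $\bar Y^i_t$ have laws $\rho_t$ and $\mu_t$, and $\mu_t$ is spread for $t\ge1$. Apply (4.3) to each pair $(Y^i_t,\bar Y^i_t)$ and use (4.11). For almost every $t$,

$$
\frac{d}{dt}\|\delta_t\|_2^2\le-2\lambda\mathbf 1_{\{t\ge1\}}\|\delta_t\|_2^2+C\,\frac kN\,\|\delta_t\|_2 .
$$

Since $\delta_0=0$, it follows that

$$
\mathcal W_2(\rho^k_t,\mu_t^{\otimes k})\le\|\delta_t\|_2\le Ck/N\qquad\text{for all }t\ge0.\tag{4.12}
$$

*Step 3: the entropy.* Write $dY=(b(s,Y)+\psi_s)\,ds+\sigma\,d\hat B$, where

$$
\psi^i_s=\mathcal R^i_s+v(Y^i_s,\rho_s)-v(Y^i_s,\mu_s).
$$

The case $k=1$ of (4.12) gives $\mathcal W_2(\rho_s,\mu_s)\le C/N$. With (2.2) and (4.11), this yields $\|\psi_s\|_2\le Ck/N$ for almost every $s$.

Fix $t>0$. We construct an adapted process $Z$ on $[0,t]$ such that

$$
Z_0=Y_0,\qquad Z_t=Y_t,\qquad dZ=b(s,Z)\,ds+\sigma(d\hat B+\vartheta\,ds).
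$$

If $t\le1$, take $Z=Y$ and $\sigma\vartheta=\psi$.

If $t>1$, solve pathwise on $[t-1,t)$ the ordinary differential equation

$$
\dot\eta_s=b(s,Y_s)-b(s,Y_s-\eta_s)-\frac{\eta_s}{t-s},\qquad\eta_{t-1}=\delta_{t-1}.
$$

By (4.2), $\langle\eta_s,\dot\eta_s\rangle\le-|\eta_s|^2/(t-s)$. Hence the solution exists on the whole interval and satisfies $|\eta_s|\le(t-s)|\delta_{t-1}|$. It extends continuously by $\eta_t=0$.

Set $Z=\bar Y$ on $[0,t-1]$ and $Z=Y-\eta$ on $[t-1,t]$. This process has the required form, with $\vartheta=0$ before time $t-1$ and $\sigma\vartheta_s=\psi_s+\eta_s/(t-s)$ afterwards. In particular, $\sigma|\vartheta_s|\le|\psi_s|+|\delta_{t-1}|$.

In both cases $\mathbb E\int_0^t|\vartheta_s|^2ds\le Ck^2/N^2$. The solution map of $b$ sends $(Y_0,\hat B+\int_0^\cdot\vartheta\,ds)$ to $Z$, and $(Y_0,\hat B)$ to $\bar Y$. Relative entropy decreases under measurable maps, so

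$$
H(\rho^k_t\,|\,\mu_t^{\otimes k})=H\big(\mathrm{Law}(Z_t)\,|\,\mathrm{Law}(\bar Y_t)\big)\le\frac12\,\mathbb E\int_0^t|\vartheta_s|^2ds\le C\,\frac{k^2}{N^2}.
$$

Together with (4.12), this proves the theorem. ∎

### 4.5 Proof of Proposition 2.8: the lower bound

In case (A3), the mean $m_t=\frac1N\sum_iX^i_t$ solves $dm=-\gamma m\,dt+\frac\sigma N\sum_idB^i$. Put $s_t=\int|x|^2d\mu_t$, which does not depend on $\gamma$. Then

$$
N\,\mathbb E|m_t|^2=e^{-2\gamma t}s_0+d\,\sigma^2\int_0^te^{-2\gamma s}ds=:\phi(\gamma).
$$

The function $\phi$ is strictly decreasing, so $\phi(\gamma)\ne s_t$ for all but at most one $\gamma$. Fix such a $\gamma$ and put $c_N=\mathbb E\langle X^1_t,X^2_t\rangle$.

By exchangeability, $\phi(\gamma)=\mathbb E|X^1_t|^2+(N-1)c_N$. By Theorem 2.6, $\mathbb E|X^1_t|^2\to s_t$. Hence $|c_N|\ge c/N$ for large $N$.

For $x\in(\mathbb R^d)^k$ let

$$
\Sigma(x)=k^{-1/2}\sum_{i}x_i,\qquad\Phi(x)=|\Sigma(x)|^2-\frac{|x|^2}{k}=\frac1k\sum_{i\ne j}\langle x_i,x_j\rangle .
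$$

Since $\mu_t$ is centred, for $k\ge2$ we have

$$
\Big|\int\Phi\,d(\rho^k_t-\mu_t^{\otimes k})\Big|=(k-1)|c_N|\ge c\,\frac kN.\tag{4.13}
$$

Independence gives $\Sigma(\bar X^{[k]}_t)=\mathcal O(1)$. Since $|h_t|=\mathcal O(1)$, also $\Sigma(X^{[k]}_t)=\mathcal O(1)$. Moreover,

$$
|\Phi(x)-\Phi(y)|\le\Big(|\Sigma(x)|+|\Sigma(y)|+\frac{|x|+|y|}{k}\Big)|x-y|.
$$

So the left side of (4.13) is at most $C\,\mathcal W_2(\rho^k_t,\mu_t^{\otimes k})$.

For the entropy, let $p_1,p_2$ be densities of the two laws with respect to a common measure. The second moment of $\Phi$ is bounded under both. The left side of (4.13) is therefore at most

$$
\|\Phi(\sqrt{p_1}+\sqrt{p_2})\|_{L^2}\,\|\sqrt{p_1}-\sqrt{p_2}\|_{L^2}\le C\,H(\rho^k_t|\mu_t^{\otimes k})^{1/2}.\qquad∎
$$

### 4.6 Proof of Theorem 2.9: the logarithmic Sobolev inequality

Let $\pi=e^{-\Psi}dx$ be a probability measure with $\Psi$ convex and $C^1$, and with $|x|,|\nabla\Psi|\in L^2(\pi)$. We use two published results.

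- *Transport inequality* [10, Proposition 1.1]. Let $c_\Psi(y,x)=\Psi(x)-\Psi(y)-\langle\nabla\Psi(y),x-y\rangle$. For every probability measure $\nu$, the infimum of $\mathbb E\,c_\Psi(\zeta,\xi)$ over couplings with $\zeta\sim\pi$ and $\xi\sim\nu$ is at most $H(\nu|\pi)$.
- *Milman's theorem* [20]. Suppose that $\pi(\mathrm{dist}(\cdot,A)\ge a)\le e^{-ca^2}$ whenever $\pi(A)\ge1/2$ and $a>0$. Then $\pi$ satisfies a logarithmic Sobolev inequality with a constant that depends only on $c$.

Let $\mathcal S$ be the closed set of configurations $y$ for which $\mu^y$ is spread. By (4.6), there is $N_0$ such that $\mathbb P(X_t\in\mathcal S)\ge3/4$ for all $N\ge N_0$ and $t\ge1$.

Take $\Psi=2\mathcal H/\sigma^2$, up to an additive constant. Integrating (4.4) along segments issued from $y$ gives

$$
c_\Psi(y,x)\ge\frac{\lambda}{\sigma^2}\,\mathbf 1_{\mathcal S}(y)\,|x-y|^2 .\tag{4.14}
$$

Thus $\Psi$ is convex. It grows at least quadratically because $\mathcal S$ is non-empty. So $\pi^N$ is well defined and has the required integrability.

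The non-degenerate diffusion (1.1) converges in law to its invariant probability $\pi^N$. Since $\mathcal S$ is closed, $\pi^N(\mathcal S)\ge3/4$.

Let $\pi^N(A)\ge1/2$ and $A'=\{\mathrm{dist}(\cdot,A)\ge a\}$. We may assume that $\pi^N(A')>0$, and we set $\nu=\pi^N(\cdot\,|A')$. In any coupling of $\zeta\sim\pi^N$ and $\xi\sim\nu$, the event $\{\zeta\in A\cap\mathcal S\}$ has probability at least $1/4$. On that event $|\xi-\zeta|\ge a$. The transport inequality and (4.14) give

$$
\frac{\lambda a^2}{4\sigma^2}\le H(\nu|\pi^N)=-\log\pi^N(A').
$$

Milman's theorem applies with $c=\lambda/(4\sigma^2)$, which does not depend on $N$. ∎

## Appendix A. Time-uniform moment bounds: Proposition 2.5

As in [9], we estimate the differences of particles separately from an average over the system. From Section 4 we use only Lemma 4.1.

If $|x-y|\ge2R$, then for every point $y'$ one of $|x-y'|$ and $|y-y'|$ is at least $R$. The left side of (2.1) is symmetric in $x$ and $y$. So in each case of Assumption 2.1 there are $c>0$ and $C$, independent of $\nu$, such that

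$$
\langle x-y,v(x,\nu)-v(y,\nu)\rangle\le-c|x-y|^2+C,\tag{A.1}
$$

$$
\langle x-y,u(x)-u(y)\rangle-\gamma|x-y|^2\le-c|x-y|^2+C.\tag{A.2}
$$

The particles $X^i$ and $X^j$ feel the same measure. Hence (A.1) and Lemma 4.1 give $X^i_t-X^j_t=\mathcal O(1)$. Averaging over $j$ gives $X^i_t-m_t=\mathcal O(1)$, where $m_t=\frac1N\sum_jX^j_t$.

Since $f$ is odd, the interaction cancels in the equation for the mean:

$$
dm_t=\frac1N\sum_i\big(u(X^i_t)-\gamma m_t\big)\,dt+\frac\sigma N\sum_idB^i_t .
$$

Apply (A.2) with $x=X^i_t$ and $y=X^i_t-m_t$. This gives

$$
\langle m_t,u(X^i_t)-\gamma m_t\rangle\le-c|m_t|^2+C+|m_t|\,|u(X^i_t-m_t)|.
$$

The last factor is $\mathcal O(1)$, because $u$ has polynomial growth. Young's inequality and Lemma 4.1 yield $m_t=\mathcal O(1)$, and hence $X^i_t=\mathcal O(1)$.

For (1.3), the same argument gives $\bar X^1_t-\bar X^2_t=\mathcal O(1)$. Put $\bar m_t=\mathbb E\bar X^1_t$. Conditioning on $\bar X^1_t$ gives $\bar X^1_t-\bar m_t=\mathcal O(1)$. Finally, $\frac{d}{dt}\bar m_t=\mathbb E\,u(\bar X^1_t)-\gamma\bar m_t$, and (A.2) bounds $\bar m_t$ as above. ∎
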